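# A near-optimal replacement for the dileptonic $M_{T2}$ cut in stop and sbottom searches at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract**

The stop and sbottom search of Chakraborty, Ghosh, Ghosh and Sengupta, like current ATLAS and CMS dilepton searches, rejects top pairs by cutting on $M_{T2}$ above the $W$ mass. We show that for a Gaussian missing-momentum resolution $\sigma$, the worst-case fraction of on-shell $W$ pairs passing this cut is of exact order $\sigma^4$. We replace $M_{T2}$ by $S$, the distance of the missing momentum from the $W$-allowed region in units of the resolution. The fraction of such events with $S>t$ is below $e^{-t^2/2}$ for every production mechanism, spin state and number of leptons.

The new cut is nearly optimal for all signals at once. At a guaranteed leakage of $10^{-6}$, no selection on the leptons and missing momentum gains more than a shift of $0.42\sigma$. For $\sigma=20$ GeV, the same guarantee forces an $M_{T2}$ cut above 345 GeV, while $S$ keeps every recoil-free event with $M_{T2}>148$ GeV. The new cut also improves on the $M_{T2}$ significance of Nachman and Lester. All results are analytic, and we do not derive a new mass reach.

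## 1 Introduction and motivation

The LHC has found no third-generation squark. Chakraborty et al. [1] proposed a common stop and sbottom search using two leptons, a tagged hadronic top and missing momentum, and projected a reach near 900 GeV. Exclusions have since matched or passed this figure. They extend to 1060 GeV for stops in the dilepton channel [2], about 1.2 TeV for stop cascades with $Z$ or Higgs bosons [3], and about 0.9 TeV for sbottoms decaying to a top quark and a chargino [4].

The central tool of Ref. [1] remains in use. The dileptonic $M_{T2}$ [5] cannot exceed $m_W$ for a well-measured pair of on-shell $W$ bosons [6]. The latest CMS analysis finds that $t\bar t$, $tW$ and $WW$ events cross this endpoint mainly through detector resolution, which simulation may not describe accurately [7]. The most useful inputs of the ATLAS neural networks are $M_{T2}$ and the missing-momentum significance [2].

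The closest earlier work is by Nachman and Lester [8]. They divide the excess of $M_{T2}$ over a reference mass by its event-by-event resolution. They found a gain of about 30% in a simulated stop search, and derived optimal variables in one-dimensional toy models.

We also use the following known ideas:

- $M_{T2}$ marks the boundary of the kinematically allowed region [9]. This region is built from parabolas for massless particles [10], and it extends to any number of parents [11].
- Distances from kinematic constraints underlie singularity coordinates [12] and topness [13].
- The distance to a convex set is a classical likelihood-ratio statistic. We adapt standard arguments for its tail [14] and its optimality [15].

What we add is the exact order of the worst-case $M_{T2}$ leakage, a cut with an exponentially small leakage bound, and a proof that little further gain is possible at that bound. To our knowledge, none of these has been established for this search.

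The improvement concerns the rejection of mismeasured $W$ backgrounds. It does not address $t\bar tZ$ with $Z\to\nu\bar\nu$, and turning it into a mass reach would need a simulation that we have not performed.

Section 2 defines the event model and the variable. Section 3 gives the selection and proves its properties. Section 4 applies it to the two simplified models of Ref. [1], and Section 5 concludes.

## 2 Choice of event model, backgrounds and discriminating variable

Vectors are transverse unless stated otherwise. An event has $N$ massless leptons with momenta $a_i$, and measured missing momentum
$$P=P_0+\epsilon .$$
Given the true event, $\epsilon$ is a centred Gaussian with known covariance $V$. We treat $a_i$ and $V$ as exact. We write $\sigma_n^2=n^TVn$, and $\sigma_-^2\le\sigma_+^2$ for the eigenvalues of $V$. "Isotropic" means $V=\sigma^2\mathbb 1$. The standard normal density, distribution function and upper tail are $\varphi$, $\Phi$ and $Q$.

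Fix a mass $c$. Let $\Pi_i$ be the set of $q$ with
$$2(|a_i||q|-a_i\cdot q)\le c^2, \tag{1}$$
and let $\mathcal C$ be the closure of $\Pi_1+\dots+\Pi_N$. We call an event **bounded** if $P_0\in\mathcal C$.

Suppose a lepton $\ell$ and an invisible system $k$, with transverse momentum $q$, come from a parent of mass $M_p$. In terms of four-vectors,
$$2(|a||q|-a\cdot q)\le 2\,\ell\cdot k=M_p^2-k^2 . \tag{2}$$
A lepton with no invisible partner has $q=0$.

Thus $c=m_W$ covers all six backgrounds of Ref. [1], namely $t\bar t$+jets, $tbW$, $t\bar tZ$, $t\bar tW$, $t\bar tWW$ and $t\bar tt\bar t$, under two conditions. The $W$ bosons must be on shell, and every neutrino must share a parent with an observed lepton. Leptonic $\tau$ decays are included. The choice $c=m_t$ covers any virtuality of $W$ bosons from on-shell tops.

For a unit vector $n$, define
$$G_c(n)=-P\cdot n-H(n),\qquad H(n)=\frac{c^2}{4}\sum_i\frac1{a_i\cdot n}, \tag{3}$$
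on the arc $A=\{n: a_i\cdot n>0\text{ for all }i\}$.

In coordinates along $a_i$, Eq. (1) reads $q_\parallel\ge q_\perp^2/(2f)-f/2$, with $f=c^2/(2|a_i|)$. Completing the square gives
$$\min_{q\in\Pi_i}q\cdot n=-\frac{c^2}{4\,a_i\cdot n}\qquad(a_i\cdot n>0),$$
and the infimum is $-\infty$ otherwise. These infima add under sums of sets. Since $\mathcal C$ is closed and convex, $P\in\mathcal C$ exactly when $G_c\le0$ on $A$.

For $N=2$, $M_{T2}$ is the infimum of the $c$ for which $P\in\mathcal C$. Therefore $M_{T2}>c$ exactly when $G_c(n)>0$ for some $n\in A$. When $M_{T2}$ is positive,
$$M_{T2}^2=\max_{n\in A}\frac{-4P\cdot n}{1/(a_1\cdot n)+1/(a_2\cdot n)} . \tag{4}$$
This is the dual form of the geometry of Refs. [9,10], and we claim no novelty for it.

Our variable is
$$\boxed{\,S=\sup_{n\in A}\frac{G_c(n)}{\sigma_n}\,} \tag{5}$$
with $S=-\infty$ if $A$ is empty. When positive, $S$ is the distance from $P$ to $\mathcal C$ in the metric $V^{-1}$, because the distance to a closed convex set is the largest distance to a supporting half-plane.

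## 3 Details of the selection and results

We modify the cuts of Ref. [1] as follows.

- **C1:** Select leptons as before, but use all of them in Eq. (3). With only the two hardest, a three-lepton background has no endpoint.
- **C2:** Replace $M_{T2}>125$ GeV by $S>t_\alpha$. The threshold is defined below from the tolerated leakage $\alpha<1/2$.
- **C3–C5:** The cuts on $m_{\rm eff}$ and $|P|$ and the top tag may be kept or retuned. They only remove events, so the background bound survives them.

The cut flow of Ref. [1] implies $3.4\times10^6$ top-pair events after C1 in 100 fb$^{-1}$. We therefore take $\alpha=10^{-6}$ as a reference value.

### 3.1 Background passing the new cut

Let $\xi$ be a standard Gaussian vector in the plane, and let $\hat e$ be a unit vector. Define
$$\beta_1(t)=Q(t)+\tfrac12e^{-t^2/2},\qquad \beta_2(t)=\Pr\big(|\xi+\rho\hat e|>\rho+t\big),\qquad \rho=\frac{\sigma_-}{\sigma_+^2}\sum_i\frac{c^2}{2|a_i|}.$$

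**Result 1.** *For every bounded true event and every $t>0$,*
$$\Pr(S>t)\le\beta(t)\equiv\min\{\beta_1(t),\beta_2(t)\}\le e^{-t^2/2}. \tag{6}$$
*No smaller bound independent of the lepton momenta can replace $\beta_1$.*

*Proof.* Boundedness gives $H(n)+P_0\cdot n\ge0$, so $G_c(n)\le-\epsilon\cdot n$. Put $\xi=-V^{-1/2}\epsilon$. Then $S\le\sup_y\xi\cdot y$, where $y=V^{1/2}n/\sigma_n$ lies in a half-circle.

The supremum over that half-circle is $|\xi|$ when $\xi$ points into it. Otherwise it is the modulus of the component of $\xi$ along the bounding diameter. The two cases contribute $\frac12e^{-t^2/2}$ and $Q(t)$. Equality is approached for $P_0=0$ and parallel leptons with $|a_i|\to\infty$, where $H\to0$.

For $\beta_2$, extend functions of $n$ to be homogeneous of degree one. Such a function $k$ is convex on the cone over $A$ if $k+k''\ge0$, where primes denote azimuthal derivatives. We have
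$$H+H''=\sum_i\frac{c^2|a_i|^2}{2(a_i\cdot n)^3}\ge\sum_i\frac{c^2}{2|a_i|},\qquad \sigma_n+\sigma_n''=\frac{\sigma_+^2\sigma_-^2}{\sigma_n^3}\le\frac{\sigma_+^2}{\sigma_-}.$$
Hence $k=H+P_0\cdot n-\rho\sigma_n$ is convex. It lies above the concave function $-\rho\sigma_n$.

By the separation theorem, there is a vector $b$ with $k\ge b\cdot n$ on $A$ and $b\cdot n\ge-\rho\sigma_n$ for all $n$. The second condition says that $|V^{-1/2}b|\le\rho$. The first gives
$$S\le|V^{-1/2}(\epsilon+b)|-\rho .$$
A noncentral $\chi^2$ tail increases with its noncentrality, so $\Pr(S>t)\le\beta_2(t)$. ∎

Define $t_\alpha$ by $\beta(t_\alpha)=\alpha$, and $z$ by $Q(z)=\alpha$. Since $\beta\ge Q$, the gap $\delta=t_\alpha-z$ is non-negative. It satisfies
$$\delta\le\bar\delta\equiv\frac1z\ln\Big[1+\sqrt{\tfrac\pi2}\Big(z+\frac1z\Big)\Big],\qquad \delta\le\sqrt{\rho^2+2}-\rho . \tag{7}$$

The first bound follows from $\beta_1(z+s)\le e^{-zs}\beta_1(z)$ and $\varphi(z)\le(z+1/z)Q(z)$.

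For the second, we use two published facts. A 1-Lipschitz function of a standard Gaussian vector exceeds its median by $z$ with probability at most $Q(z)$ [16]. The median of a convex function of that vector is at most its mean [17]. Both apply to $|\xi+\rho\hat e|$, whose mean is at most $\sqrt{\rho^2+2}$.

At $\alpha=10^{-6}$, $z=4.75$ and $\bar\delta<0.42$.

Result 1 holds for each true event, so it holds for any mixture of them. For a background that also contains unbounded events,
$$\Pr(S>t_\alpha)\le\Pr(P_0\notin\mathcal C)+\alpha . \tag{8}$$
For $N=2$, the first term is the rate of $M_{T2}>c$ in a perfect detector. Gaussian mismeasurement adds at most $\alpha$ to that rate.

### 3.2 Background passing an $M_{T2}$ cut

No finite $M_{T2}$ cut has such an event-by-event guarantee. For $a_1=a_2=a$, Eq. (4) gives
$$M_{T2}^2=|a||P|-a\cdot P . \tag{9}$$
With $P_0=0$, this diverges almost surely as $|a|\to\infty$.

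Such configurations are rare in $W$ decay, so a fair comparison should average over the decay angles. Consider two bosons of mass $m=m_W$ decaying to $\ell\nu$, with an isotropic error independent of the decay angles. Let $\Lambda(\mu)$ be the supremum of $\Pr(M_{T2}>\mu)$ over the two $W$ momenta and their joint spin density matrix.

**Result 2.** *Let $\mu>m$ and $\Delta=\mu^2-m^2$. Then*
$$\Lambda(\mu)\le\frac{12\,\sigma^4}{(\mu-m)^4},\qquad\text{and}\qquad \Lambda(\mu)>\frac{0.08\,\sigma^4}{\Delta^2}\quad\text{if }\sigma\le\frac{\Delta}{3\mu}. \tag{10}$$
*The lower bound holds already for unpolarized bosons. It survives any fixed lower cuts on the lepton momenta, $m_{\rm eff}$, $|P|$ and $|P|/\sigma$.*

*Proof.* Consider one $W$. Remove its longitudinal boost, and let it have energy $E$ and momentum $p_T$ along $\hat x$. Let $\hat k$ be the lepton's direction in three dimensions in the $W$ rest frame. For $n=(\cos\phi,\sin\phi)$, set
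$$u=p_T\cos\phi,\qquad E_n=\sqrt{m^2+u^2},\qquad R=u+E_n .$$
The boost gives
$$X\equiv2a\cdot n=u+\vec L\cdot\hat k=u+E_n\cos\theta,\qquad \vec L=(E\cos\phi,\ m\sin\phi,\ 0),$$
where $|\vec L|=E_n$ and $\theta$ is the angle between $\hat k$ and $\vec L$. The neutrino has $2q\cdot n=2u-X$. For $X>0$, define
$$F(n)=q\cdot n+\frac{\mu^2}{4a\cdot n}=u-\frac X2+\frac{\mu^2}{2X}=\frac{\Delta+E_n^2\sin^2\theta}{2X}. \tag{11}$$
By Section 2, $M_{T2}>\mu$ exactly when $-\epsilon\cdot n>F_1(n)+F_2(n)$ for some $n\in A$.

*Upper bound.* Put $s=\sin(\theta/2)$. Since $X\le R\cos^2(\theta/2)$ and $E_n\ge R/2$,
$$F\ge\frac{\Delta}{2R}+\frac{Rs^2}{2}=(\mu-m)\Big(s+\frac mR\Big)+\frac{(Rs-\mu+m)^2}{2R}.$$

Let $\chi$ be the angle between $\vec L$ and $\hat x$. If $\cos\phi\ge0$, then
$$\tan\frac\chi2=\frac{m|\sin\phi|}{E_n+E\cos\phi}\le\frac mR .$$
If $\cos\phi<0$, then $R\le m$. In both cases $\sin(\chi/2)\le m/R$.

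Let $\vartheta$ be the angle between $\hat k$ and $\hat x$. The triangle inequality for chords gives $\sin(\vartheta/2)\le s+m/R$. Hence $F(n)\ge(\mu-m)\sin(\vartheta/2)$ for every allowed $n$, and
$$M_{T2}>\mu\quad\Longrightarrow\quad|\epsilon|>(\mu-m)\Big(\sin\frac{\vartheta_1}2+\sin\frac{\vartheta_2}2\Big). \tag{12}$$

For independent isotropic decays, each $\sin^2(\vartheta_i/2)$ is uniform on $[0,1]$. The sum of the two sines is then below $y$ with probability at most $y^4/6$.

For a spin density matrix $\varrho$, the angular density relative to the isotropic one is $9\langle\psi|\varrho|\psi\rangle\le9$. Here $\psi$ is the product of the helicity states along the two decay axes. The leakage is therefore at most $\frac32\,\mathbb E|\epsilon|^4/(\mu-m)^4$, and $\mathbb E|\epsilon|^4=8\sigma^4$.

*Lower bound.* Fix $n$. Take two independent unpolarized bosons with the same $u$, chosen so that $R=\Delta/\sigma\ge3\mu$. The variables $Y_i=R-X_i$ are independent and uniform on $[0,2E_n]$, with $2E_n=R+m^2/R\le10R/9$. For $Y\le R/2$, Eq. (11) gives
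$$F=\frac{\Delta}{2R}+\frac Y2+\frac{\mu^2Y}{2RX}\le\frac\sigma2+\frac{11}{18}Y .$$

Let $\zeta=-\epsilon\cdot n/\sigma$. Since $R/\sigma=R^2/\Delta\ge9$, the event passes whenever
$$Y_1+Y_2<\tfrac{18}{11}\,\sigma\min\{\zeta-1,\ \tfrac{11}4\}.$$
For $0\le y\le R/2$, we have $\Pr(Y_1+Y_2<y)\ge81y^2/(200R^2)$. The leakage is thus at least
$$\frac{81}{200}\Big(\frac{18}{11}\Big)^2\frac{\sigma^4}{\Delta^2}\,J,\qquad J=2\int_0^{11/4}y\,Q(1+y)\,dy .$$

With an infinite upper limit, $J$ would equal $2Q(1)-\varphi(1)=0.0753\ldots$. The omitted part is below $2\times10^{-4}$, because $Q(\frac{15}4+r)\le e^{-15r/4}Q(\frac{15}4)$. So $J>0.075$, and the leakage exceeds $0.081\,\sigma^4/\Delta^2$.

This estimate depends on the $W$ momenta only through $u$. Now give both bosons a common transverse momentum component orthogonal to $n$, and let it grow. The lepton momenta, $m_{\rm eff}$ and $|P|$ then diverge in probability. The additional cuts remove a vanishing fraction, which proves the last claim. ∎

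The effect needs no extreme boost. For $\mu=125$ GeV and $\sigma=20$ GeV, the construction has $u\approx222$ GeV and a leakage above $1.5\times10^{-4}$, before the additional cuts.

### 3.3 Signal efficiency and optimality

Let $x$ denote the lepton momenta and $V$. A selection is any acceptance probability depending on $(x,P)$. Call it **$\alpha$-safe** if it accepts every bounded true event with probability at most $\alpha$.

For $c=m_W$, every point of $\Pi_i$ is realized by an on-shell decay with a suitable longitudinal neutrino momentum. Safety therefore means rejecting every possible $W$ configuration.

**Result 3.** *Let $d$ be the value of $S$ at the true missing momentum of a signal event. If $d>0$, every $\alpha$-safe selection accepts the event with probability at most $\Phi(d-z)$. The $\alpha$-safe cut $S>t_\alpha$ accepts it with probability at least $\Phi(d-z-\delta)$.*

*If the signal distribution of $d$ has density at most $g$ on $d>0$, no $\alpha$-safe selection exceeds the efficiency of this cut by more than $\alpha+g\bar\delta$.*

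*Proof.* Let $P'$ be the point of $\mathcal C$ nearest to $P_0$. A safe selection has size at most $\alpha$ at $P'$. The Neyman–Pearson lemma for two Gaussians at distance $d$ bounds its power at $P_0$ by $\Phi(d-z)$.

For any fixed $n\in A$, $S$ is at least the true value of $G_c(n)/\sigma_n$ plus a standard normal variable. Taking the supremum over $n$ gives an efficiency of at least $\Phi(d-t_\alpha)$.

Events with $d\le0$ are bounded and contribute at most $\alpha$. For the remaining events, use $\int_{-\infty}^\infty[\Phi(y)-\Phi(y-\bar\delta)]\,dy=\bar\delta$. ∎

A trained classifier need not be safe, since it can exploit the actual background distribution. On bounded backgrounds, that advantage disappears in the limit of good resolution.

Write $V=\lambda^2V_0$, with $x$ now containing $V_0$. Let $D$ be the distance of the true missing momentum from $\mathcal C$ in the metric $V_0^{-1}$. Fix a bounded background and a signal, and make two assumptions:

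1. The signal distribution of $x$ has a density $w(x)$ relative to the background distribution of $x$.
2. Given $x$, the background distribution of $P_0$ has support $\mathcal C$. This neglects the finite beam energy.

**Result 4.** *Fix $\kappa>0$ and let $\lambda\to0$. Any family of selections with background efficiency at most $e^{-\kappa^2/2\lambda^2}$ has limiting upper signal efficiency at most $\Pr_{\rm sig}(D\ge\kappa)$. The cut $S>\kappa/\lambda$ meets this background bound. Its signal efficiency converges to that value whenever $\Pr_{\rm sig}(D=\kappa)=0$.*

*Proof.* The statements about $S$ follow from Result 1 and from $\lambda\max(S,0)\to D$.

Let $\mathcal L$ be the signal-to-background likelihood ratio of $(x,P)$. Fix $0<\kappa'<\kappa$ and put $K=e^{\kappa'^2/2\lambda^2}$. Every selection satisfies
$$\varepsilon_{\rm sig}\le K\varepsilon_{\rm bkg}+\Pr\nolimits_{\rm sig}(\mathcal L>K),$$
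and the first term tends to zero.

Fix a signal event with $D<\kappa'$, and fix its standardized error. By assumption 2, there is a ball of conditional background probability $p>0$ that lies within some distance $\kappa''<\kappa'$ of $P$ for all small $\lambda$. The conditional signal density of $P$ is at most the peak of the resolution function. Therefore
$$\mathcal L\le\frac{w(x)}{p}\,e^{\kappa''^2/2\lambda^2}<K$$
for small $\lambda$.

Dominated convergence gives $\limsup\Pr_{\rm sig}(\mathcal L>K)\le\Pr_{\rm sig}(D\ge\kappa')$. Now let $\kappa'\uparrow\kappa$. ∎

### 3.4 Comparison with $M_{T2}$ and its significance

Take $N=2$ and an isotropic resolution. For a measured event, let $M=M_{T2}$. Let $U=|P+a_1+a_2|$ be the hadronic recoil, and let $h$ be the harmonic mean of $|a_1|$ and $|a_2|$.

With linear error propagation, the variable of Ref. [8] is
$$Z=\frac{M-M_*}{\sigma|\nabla_PM|},$$
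for a reference mass that we take to satisfy $M_*\ge c$.

**Result 5.** *If $M>c$, then*
$$\sigma S\ge\max\left\{\frac{M^2-c^2}{2h},\ \Big(1-\frac{c^2}{M^2}\Big)\frac{\sqrt{U^2+4M^2}-U}{2}\right\},\qquad Z\le\frac{2M}{M+c}\,S . \tag{13}$$
*A cut $Z>\tau$ with constant $\tau$ is $\alpha$-safe only if $\tau\ge2z$. Every event with $M\le cz/\delta$ that passes such a cut also passes $S>t_\alpha$.*

*Proof.* Let $n$ attain Eq. (4). Put $x_i=a_i\cdot n$, $\Sigma=1/x_1+1/x_2$ and $y=-P\cdot n=M^2\Sigma/4$. Then
$$\sigma S\ge G_c(n)=\frac{(M^2-c^2)\Sigma}{4}=y\Big(1-\frac{c^2}{M^2}\Big).$$
The first bound in Eq. (13) follows from $\Sigma\ge2/h$. The second follows from $y+U\ge x_1+x_2\ge4/\Sigma=M^2/y$.

Wherever $Z$ is defined, Eq. (4) gives $\nabla_PM^2=-4n/\Sigma$. Hence
$$Z\le\frac{(M-c)M\Sigma}{2\sigma}=\frac{2M}{M+c}\,\frac{G_c(n)}{\sigma},$$
which proves the bound on $Z$.

Next take $a_1=a_2=a$ and $P_0=0$, and let $\theta$ be the angle between $P$ and $a$. As $|a|\to\infty$, Eq. (9) gives
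$$Z\to\frac{2|P|}{\sigma}\sin\frac\theta2\ \ge\ -\frac{2|P|}{\sigma}\cos\theta .$$
The right side is twice a standard normal variable. The limiting leakage is thus at least $Q(\tau/2)$, which forces $\tau\ge2z$.

Finally, $Z>2z$ implies $S>z(1+c/M)$. This is at least $z+\delta$ when $M\le cz/\delta$. ∎

For $c=m_W$ and $\alpha=10^{-6}$, the new cut therefore keeps every event with $M_{T2}<900$ GeV that a safe cut on $Z$ keeps. It also keeps the events with $t_\alpha<S<z(1+c/M)$, which every safe cut on $Z$ loses.

Table 1 gives the comparison with $M_{T2}$ itself. By Result 2 and monotonicity in $\mu$, an $M_{T2}$ cut with $\Lambda\le\alpha$ must exceed $\mu_\alpha$, where
$$\mu_\alpha^2=m_W^2+\sigma^2\sqrt{0.08/\alpha}.$$
The condition $\sigma\le\Delta/(3\mu)$ holds at each tabulated $\mu_\alpha$.

Equation (13) gives two consequences:

- The cut $S>t$ keeps every event with $U=0$ and $M_{T2}>M_0$, where $M_0=\frac12\big(t\sigma+\sqrt{t^2\sigma^2+4c^2}\big)$.
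- It keeps every event with $M_{T2}>\mu_\alpha$, provided that $U\le U_{\max}$ or $h\le h_{\max}$. Here $h_{\max}=(\mu_\alpha^2-c^2)/(2t\sigma)$ and $U_{\max}=\mu_\alpha^2/y_0-y_0$, with $y_0=t\sigma/(1-c^2/\mu_\alpha^2)$.

| $c$ | $\alpha$ | $t$ | $\mu_\alpha$ | $M_0$ | $U_{\max}$ | $h_{\max}$ |
|---|---|---|---|---|---|---|
| 80.4 | $10^{-4}$ | 4.17 | 133 | 133 | 4 | 67 |
| 80.4 | $10^{-5}$ | 4.69 | 205 | 140 | 270 | 190 |
| 80.4 | $10^{-6}$ | 5.16 | 345 | 148 | 980 | 540 |
| 80.4 | $10^{-7}$ | 5.58 | 603 | 154 | 3000 | 1600 |
| 173 | $10^{-6}$ | 5.16 | 345 | 233 | 730 | 430 |
| 173 | $10^{-7}$ | 5.58 | 603 | 238 | 2870 | 1490 |

**Table 1.** Comparison at equal guaranteed leakage for $\sigma=20$ GeV. Masses and momenta are in GeV. The threshold $t$ uses only $\beta_1$, and entries are rounded conservatively. The last two rows allow any $W$ virtuality in top decay.

For narrow $W$ bosons, the proven advantage begins near $\alpha=10^{-4}$. It then grows without bound, since $\mu_\alpha$ scales as $\alpha^{-1/4}$ while $M_0$ scales as $\sqrt{\ln(1/\alpha)}$.

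## 4 Interpretation in simplified scenarios

We now consider the two decay chains of Ref. [1], with $m_{\tilde\chi_1^0}=50$ GeV, $c=m_W$, $\sigma=20$ GeV and $\alpha=10^{-6}$. The statements below concern kinematic configurations and are not integrated efficiencies.

**Sbottom pairs.** Take $\tilde b_1\to t\tilde\chi_1^-$ and $\tilde\chi_1^-\to W^-\tilde\chi_1^0$, with hadronic tops and one lepton from each chargino. Equation (2) gives the true endpoint
$$M_{T2}^2\le m_{\tilde\chi_1^\pm}^2-m_{\tilde\chi_1^0}^2$$
for every sbottom mass. For charginos lighter than 348 GeV, an $M_{T2}$ cut with the required guarantee therefore keeps no correctly measured event of this class.

The new cut does keep such events. Let both charginos have momenta orthogonal to $n$, of any size. Then $P_0\cdot n=-\sum_i a_i\cdot n$, and the true value of Eq. (3) is
$$G_c(n)=\sum_i\Big(a_i\cdot n-\frac{m_W^2}{4\,a_i\cdot n}\Big).$$
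This exceeds $t\sigma=103.2$ GeV once both lepton components $a_i\cdot n$ exceed 74 GeV. For a 300 GeV chargino, they range up to 145 GeV, where $d>13$. By continuity, an open region of signal phase space is recovered.

**Stop pairs.** Take $\tilde t_1\to t\tilde\chi_2^0$ and $\tilde\chi_2^0\to Z\tilde\chi_1^0$, with both leptons from one boosted $Z$. Let the leptons have a common azimuth, at an angle $\theta$ from $P$. Equations (4) and (13) give
$$M_{T2}^2=2h|P|\sin^2\frac\theta2,\qquad \sigma S\ge|P|\sin\frac\theta2-\frac{m_W^2}{2h\sin(\theta/2)} .$$
For $h=100$ GeV, $|P|=400$ GeV and $\theta=\pi/2$, we find $M_{T2}=200$ GeV and $S>11.8$. This event passes the new cut by more than six standard deviations, and it fails every $M_{T2}$ cut with the same guarantee.

## 5 Summary and Conclusion

A Gaussian error on the missing momentum gives $M_{T2}$ a worst-case leakage of order $\sigma^4$ beyond the $W$ endpoint. Further lower cuts on the missing momentum, its significance or $m_{\rm eff}$ do not remove this power law.

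The distance $S$ has a Gaussian leakage bound for any production mechanism and any number of leptons. Among safe selections on the leptons and missing momentum, it is optimal up to the small shift in Eq. (7). Under the assumptions of Result 4, it also matches the ideal classifier on these inputs as the resolution improves. In the ranges given in Section 3.4, it keeps every event kept by equally protective cuts on $M_{T2}$ or its linearized significance, and it keeps additional events.

These guarantees assume a Gaussian error of known covariance and exactly measured leptons. Invisible $Z$ decays, lost leptons, neutrinos inside jets and $W$ bosons heavier than $c$ enter the first term of Eq. (8), which we have not bounded. At finite resolution, a classifier that uses jets or the detailed background distribution may do better on that distribution. A detector-level study is needed to determine how far the improvement moves the stop and sbottom mass reach.
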